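\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Inverse problems with nondifferentiable nonlinearities]{Inverse problems for semilinear elliptic equations with nondifferentiable nonlinearities}
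\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in dimensions $n\geq 3$ the Cauchy data of $\Delta u+a(x,u)=0$ determine $a$ on all of $\Om\times\R$, up to the natural gauge, without any differentiability of $a$. It is enough that $a$ is measurable in $x$ and is, uniformly on unit intervals in $u$, the sum of a function of bounded variation and a H\"older function of exponent greater than $1/(n+1)$. Thus $a$ may be discontinuous or nowhere differentiable. The proof shows that the equation can nevertheless be linearized at most of its large solutions. Measurements of bounded amplitude do not suffice.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subseteq\R^n$ be a bounded open set with smooth boundary. We study the recovery of the function $a(x,t)$ in the equation
\begin{equation}\label{eq_main}
\Delta u+a(x,u)=0\quad\text{in }\Om
\end{equation}
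from the boundary values and normal derivatives of its solutions. Since \cite{Is93}, the usual approach has been to differentiate with respect to the boundary data and to apply a linear uniqueness theorem such as \cite{SU87} to the potential $\p_ta(x,u(x))$. In this way Isakov and Sylvester \cite{IS94} recovered nonlinearities that are nonincreasing and twice differentiable in $t$, on the set swept out by the graphs of solutions. See also \cite{IN95} for $n=2$, and \cite{Su10} for the gauge invariance of the problem. Higher order linearization \cite{FO20,LLLS21} uses further derivatives in $t$ and recovers the Taylor series of $a$ at $t=0$. It was extended to fractional powers greater than one in \cite{LLST22}.

Johansson, Nurminen and Salo \cite{JNS23} removed the sign condition and determined a general nonlinearity, up to gauge, near any fixed solution. In \cite{JNS25} they lowered the regularity to $L^r$ in $x$ and uniformly $C^1$ in $t$. One derivative in $t$ appears to be the limit of these methods. Without it the linearized equation is not defined, solutions need not be determined by their Cauchy data, and the set swept out by their graphs need not be open. However, many standard models have no such derivative, among them absorption of fractional order and free boundary problems of obstacle type. The classical obstacle problem was recently treated in \cite{CLLOZ26} by a one-sided linearization. We do not know of an earlier uniqueness theorem in the literature that extends the linear theory to a general class of nonlinearities that are not locally Lipschitz in $t$.

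In this article we prove such a theorem. We call $a$ \emph{admissible} if $a=g+m_+-m_-$, where $g$ and $m_\pm$ are real Borel functions on $\Om\times\R$ that are bounded on $\Om\times\{0\}$, and there are $M>0$ and $\alpha>\frac1{n+1}$ such that
\begin{equation}\label{eq_admissible}
|g(x,s)-g(x,t)|\leq M(s-t)^\alpha,\qquad 0\leq m_\pm(x,s)-m_\pm(x,t)\leq M
\end{equation}
whenever $x\in\Om$ and $t\leq s\leq t+1$. Examples are globally Lipschitz nonlinearities, the powers $q(x)|t|^{\theta}$ with $q\in L^\infty$ and any $0<\theta\leq1$, step functions and Cantor functions, and Weierstrass functions of exponent $\alpha$.

Fix $r>n$. As is customary for discontinuous nonlinearities, $u\in W^{2,r}(\Om)$ is called a solution of \eqref{eq_main} if for a.e.\ $x$ the number $-\Delta u(x)$ lies between the one-sided limits $a(x,u(x)-)$ and $a(x,u(x)+)$. When $a$ is continuous in $t$, this is the usual notion. The Dirichlet problem need not be well-posed, so the measurements are given by the Cauchy data set
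\[
C_a=\{(u|_{\p\Om},\p_\nu u|_{\p\Om})\,:\,u\in W^{2,r}(\Om)\text{ solves \eqref{eq_main}}\}.
\]

Our first theorem concerns nonincreasing nonlinearities, for which $C_a$ is the graph of the Dirichlet-to-Neumann map. It requires no continuity in either variable.

\begin{Theorem}\label{thm1}
Let $n\geq3$. Let $a_1,a_2$ be Borel functions on $\Om\times\R$ that are nonincreasing in $t$, and assume that $a_j(x,0)$ and $a_j(x,t)-a_j(x,t+1)$ are bounded. If the two equations have a common solution and $C_{a_1}=C_{a_2}$, then $a_1=a_2$ a.e.\ in $\Om\times\R$.
\end{Theorem}

In general one has to allow for the gauge transformations
\[
(T_\varphi a)(x,t)=\Delta\varphi(x)+a(x,t+\varphi(x)),
\]
where $\varphi\in W^{2,r}(\Om)$ and $\varphi|_{\p\Om}=\p_\nu\varphi|_{\p\Om}=0$. The main result says that there is no other obstruction.

\begin{Theorem}\label{thm2}
Let $n\geq3$ and let $a_1,a_2$ be admissible. If $C_{a_1}\subseteq C_{a_2}$, then there is $\varphi\in W^{2,r}(\Om)$ with $\varphi|_{\p\Om}=\p_\nu\varphi|_{\p\Om}=0$ such that
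\[
a_1=T_\varphi a_2\quad\text{a.e.\ in }\Om\times\R.
\]
Conversely, this identity implies $C_{a_1}=C_{a_2}$.
\end{Theorem}

The theorems in \cite{JNS23,JNS25} only use solutions close to a given one, whereas we use arbitrarily large solutions. This cannot be avoided. The next result shows in particular that \cite[Theorem 1.1]{JNS25} is false for every H\"older exponent below one.

\begin{Proposition}\label{prop_example}
Let $0<\alpha<1$ and $R>0$. On a ball $\Om$ there are nonlinearities $a_1,a_2$, nonincreasing and uniformly $\alpha$-H\"older in $t$ and vanishing at $t=0$, with the following properties. Their Dirichlet-to-Neumann maps agree for all boundary values bounded by $R$, but $a_1(x,t)\neq a_2(x,t)$ for all $x$ in a smaller ball and all $t\neq0$.
\end{Proposition}

Condition \eqref{eq_admissible} allows at most linear growth in $t$. Some restriction on growth is needed for a conclusion on all of $\Om\times\R$, since otherwise the graphs of solutions may not fill this set \cite{IS94}. We do not know whether the exponent $\frac1{n+1}$ is optimal. Unlike \cite{JNS25}, we assume boundedness in $x$ and do not treat $n=2$.

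\subsection*{Methods}

Although $\p_ta$ is only a distribution on $\Om\times\R$, it can be restricted to almost every hyperplane, with a gain of regularity. This is the smoothing effect behind the Radon transform and the velocity averaging lemmas \cite{GLPS88}. We use it to define $q=\p_ta(x,u(x))$ as an element of $W^{-1,p}$, $p>n$, when $u$ is a randomly chosen solution. For ordinary differential equations, related ideas appear in regularization by noise \cite{Da07,CG16} and in the almost everywhere theory of flows with rough coefficients \cite{Am04,CJ10}.

The difficulty is that the solutions depend on $a$. The averaging estimate requires the law of $(u(x),\nabla u(x))$ to be well spread, and this in turn requires control of the linearized equation. We prove both facts together, adding the Littlewood--Paley pieces of $a$ in $t$ one at a time and discarding a small set of parameters at each step, as in KAM theory. The parameters range over a ball of radius $R$ in a finite dimensional space that describes the solutions of polynomial growth in $\R^n$. The total proportion discarded is $O(R^{-\kappa})$, where $\kappa>1$ because $n\geq3$.

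Each remaining solution is unique among all solutions with the same data, and the equation can be linearized there. Linear uniqueness then shows that the difference $\varphi=u_2-u_1$ of two solutions with equal Cauchy data has zero derivative with respect to the parameter. It might still change across the discarded set, but typically only by $O(R^{1-\kappa})$. This gives a single gauge as $R\to\infty$. Finally we recover $\p_ta$ by averaging the identity $q_1=q_2$ over the solutions.

Section \ref{sec_linear} treats linear equations, and Section \ref{sec_avg} contains the averaging estimates. The solution map is constructed in Section \ref{sec_map} and linearized in Section \ref{sec_lin}. The results above are proved in Section \ref{sec_inverse}. Section \ref{sec_products} supplies the required linear uniqueness result, by the method of \cite{CJLT26}.

\section{Linear equations and solutions of polynomial growth}\label{sec_linear}

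We write $B_s=B(0,s)$, $\br{s}=(1+s^2)^{1/2}$ and $\norm{h}_\infty=\sup_{B_4}|h|$. For $1<\beta<2$ we write $C^\beta=C^{1,\beta-1}$. After a dilation we have $\ol\Om\subseteq B_1$. All nonlinearities are extended by zero for $x\notin\Om$.

We may assume that $a_1,a_2$ satisfy \eqref{eq_admissible} with the same $M$ and the same $\alpha\in(\frac1{n+1},\frac1n)$. Fix $p\in(n,1/\alpha)$, $\beta\in(1,2)$ and $\gamma\in(0,\alpha)$ so that, with $p_0=\max(2,p/2)$ and $\kappa=n(1-1/\beta)$,
\begin{equation}\label{eq_exponents}
\begin{gathered}
\beta p_0>n,\qquad \kappa>1,\\
(1-\alpha+\gamma)(p+1)\leq n-\gamma,\qquad (1-\alpha+\gamma)p_0\leq\kappa-\gamma.
\end{gathered}
\end{equation}
Since $(1-\alpha)(n+1)<n$ and $(1-\alpha)\max(2,n/2)<n/2$, it suffices to take $p$ close to $n$, then $\beta$ close to $2$, and then $\gamma$ small.

Further constants are chosen in the order $L,N,\rho,K,\eta,R$. The number $L\geq1$ is large and depends only on $M,\alpha,\gamma$, and $N\geq80L$ is an integer. Unless indicated, constants $C,c>0$ are independent of $\eta$, $R$ and the frequency index $k$ used later.

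Let $\cH$ be the space of real harmonic polynomials of degree at most $N$, with a Euclidean norm. Let $\Gamma$ be the decaying fundamental solution of $\Delta$, and set
\[
Y=\{G\in W^{-1,p}(\R^n):\operatorname{supp}G\subseteq\ol B_3\},\qquad X=\{\Gamma*G+H:G\in Y,\ H\in\cH\}.
\]
The norm $\norm{h}_X=\norm{h}_{W^{1,p}(B_4)}+\norm h_\infty$ is equivalent to $\norm G_Y+|H|$. The space $X$ is reflexive and embeds compactly into $C(\ol B_4)$, and
\begin{equation}\label{eq_elliptic}
\norm h_X\leq C(\norm{\Delta h}_Y+\norm h_\infty).
\end{equation}
Since $p>n$, we also have $L^{p/2}(B_3)\subseteq Y$ and $\norm{Gh}_Y\leq C\norm G_Y\norm h_X$.

Let $D=B(y,\rho)$ with $|y|\leq1$, and let $\chi_D\in C_c^\infty(2D)$ take values in $[0,1]$ and equal $1$ on $D$. For $h\in X$, let $\pi_Dh\in\cH$ be the Taylor polynomial of degree $N$ at $y$ of the function $h-\Gamma*(\chi_D\Delta h)$, which is harmonic in $D$. Then $\pi_D$ is a bounded projection of $X$ onto $\cH$. Write $|H|_D=\norm{H(y+\rho\,\cdot)}_{L^2(S^{n-1})}$. The next proof uses a truncated fundamental solution, as is common in unique continuation \cite{Sa84}.

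\begin{Lemma}\label{lem_growth}
If $\rho$ is small enough, then any $h\in X$ with $|\Delta h|\leq L1_\Om|h|$ satisfies
\[
\norm{h-\pi_Dh}_{L^\infty(\frac12D)}\leq C_n\rho^{1/2}|\pi_Dh|_D,
\]
and $\pi_Dh=0$ implies $h=0$.
\end{Lemma}

\begin{proof}
Use polar coordinates centered at $y$, and define the finite quantity
\[
[h]=\sup_{s>0}\ \max(1,s/\rho)^{-N-1/2}\norm{h(y+s\,\cdot)}_{L^2(S^{n-1})}.
\]
For $H\in\cH$ one has $[H]=|H|_D$. We have $h-\pi_Dh=h_1+h_2$, where $h_1=\Gamma*(\chi_D\Delta h)$ and $h_2$ is $\Gamma*((1-\chi_D)\Delta h)$ minus its Taylor polynomial.

A source on the sphere of radius $s'$ contributes to the Newtonian potential on the sphere of radius $s=\theta s'$ through an operator that acts on spherical harmonics of degree $l$ as multiplication by
\[
-\frac{\min(\theta^l,\theta^{2-n-l})}{2l+n-2}\,s'\,ds'.
\]
Hence $[h_1]\leq2^{N+2}L\rho^2[h]$. Removing the Taylor polynomial subtracts $\theta^l$ from the numerator when $l\leq N$. The resulting operator on $L^2(S^{n-1})$ has norm at most $k(\theta)s'\,ds'$, where $k(\theta)=\theta^{N+1}/N$ for $\theta\leq1$ and $k(\theta)=1+\theta^N/N$ for $\theta>1$. Here we used that $\theta^l/(2l+1)$ is log-convex in $l$. It follows that
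\[
\norm{h_2(y+s\,\cdot)}_{L^2(S^{n-1})}\leq L[h]\int_\rho^2k(s/s')(s'/\rho)^{N+1/2}s'\,ds'.
\]
Since $\int_0^\infty k(\theta)\theta^{-N-3/2}\,d\theta\leq5/N$, we get $[h_2]\leq(20L/N)[h]\leq[h]/4$. Thus $[h]\leq2|\pi_Dh|_D$ for small $\rho$, which proves the second claim. For $s\leq\rho$ the right hand side of the last display is at most $\rho^{1/2}[h]$. Therefore the root mean square of $h-\pi_Dh$ over $D$ is at most $C_n\rho^{1/2}|\pi_Dh|_D$, and interior elliptic estimates give the first claim.
\end{proof}

We fix $\rho$ so small that Lemma \ref{lem_growth} and the proof of Lemma \ref{lem_lower} apply. We also fix a finite family $\cD$ of balls as above such that the balls $\frac18D$ cover $\ol B_1$. We may assume that it contains a ball $D_*$ with $2\ol D_*\subseteq B_2\setminus\ol\Om$. The projection $\pi_*=\pi_{D_*}$ then depends only on the values of a function outside $\ol\Om$.

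\begin{Lemma}\label{lem_iso}
Let $|V|\leq L1_\Om$ and $D\in\cD$. Then $h\mapsto((\Delta+V)h,\pi_Dh)$ is an isomorphism $X\to Y\times\cH$, and its inverse is bounded uniformly in $V$.
\end{Lemma}

\begin{proof}
The map is an isomorphism for $V=0$, and multiplication by $V$ is compact. It is injective by Lemma \ref{lem_growth}, hence bijective. If the bound were not uniform, there would be $V_i$ and $h_i$ with $\norm{h_i}_X=1$, $(\Delta+V_i)h_i\to0$ and $\pi_Dh_i\to0$. A subsequence converges weakly in $X$ and uniformly to some $h$, and $h\neq0$ by \eqref{eq_elliptic}. But $|\Delta h|\leq L1_\Om|h|$ and $\pi_Dh=0$, contrary to Lemma \ref{lem_growth}.
\end{proof}

For $h\in X$ and $\delta>0$, let $\cE_\delta(h)$ be the set of distributions
\[
\dv(A_1h)+A_2\cdot\nabla h+A_3h,\qquad\norm{A_1}_{L^p}+\norm{A_2}_{L^p}+\norm{A_3}_{L^{p_0}}\leq\delta,
\]
where the $A_i$ vanish outside $B_1$. Their norms in $Y$ are at most $C\delta\norm h_X$.

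\begin{Lemma}\label{lem_lower}
There is $\eta_0>0$ such that the following holds whenever $h\in X$, $|V|\leq L1_\Om$, $(\Delta+V)h\in\cE_{\eta_0}(h)$, $D\in\cD$ and $x\in\frac18D$.
\begin{enumerate}
\item[(a)] $\norm h_X\leq C|\pi_Dh|$.
\item[(b)] If $\pi_Dh$ is constant, then $|h(x)|\geq c|\pi_Dh|$.
\item[(c)] If $\pi_Dh$ is affine, then $\sup_{B(x,\ell)}|h|\geq c\ell|\pi_Dh|$ for $0<\ell\leq\rho/8$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem_iso} by absorption. For the rest, normalize $H=\pi_Dh$ by $|H|_D=1$. By Lemma \ref{lem_iso} and (a), $h$ is within $C\eta_0$ of the solution of $(\Delta+V)h_0=0$, $\pi_Dh_0=H$. Rescale $D$ to $B_1$. Given $\eps>0$, we can choose first $\rho$ and then $\eta_0$ so that $|h-H|\leq\eps$ on $B_{1/2}$, by Lemma \ref{lem_growth}, and
\[
\Delta h+\dv(A_1h)+A_2\cdot\nabla h+A_3h=0\quad\text{in }B_{1/2},
\]
where the sum of the norms of the $A_i$ is at most $\eps$. The potential $V$ has been included in $A_3$. In the rest of the proof, $C$ depends only on $n$ and $p$.

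A Neumann series gives a solution $v$ of the same equation in $B_{1/2}$ with boundary value $1$ and $\norm{v-1}_{W^{1,p}}\leq C\eps$. The quotient $\theta=h/v\in W^{1,p}$ solves
\[
\Delta\theta+A\cdot\nabla\theta=0,\qquad A=2\nabla v/v+A_1+A_2,\qquad\norm A_{L^p}\leq C\eps.
\]
If $H$ is affine, interior $W^{2,p}$ estimates for $\theta-H$ give $\norm{\theta-H}_{C^1(B_{1/4})}\leq C\eps$. Take $\eps$ small. If $|\nabla H|\leq|H(0)|$, then $|\theta|\geq c$ on $B_{1/4}$. Otherwise the derivative of $\theta$ in the direction of $\nabla H$ is at least $c$ on $B_{1/4}$. Since $|h|\geq|\theta|/2$, both (b) and (c) follow.
\end{proof}

\section{Averaging over graphs}\label{sec_avg}

In Sections \ref{sec_avg}--\ref{sec_lin}, $a=g+m_+-m_-$ is one of the two nonlinearities and $b$ is any of the functions $g,m_+,m_-$. Take a real even Schwartz function $\phi_0$ on $\R$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $P_{\leq k}$ be convolution in $t$ with $2^k\phi_0(2^k\,\cdot)$, and put $P_0=P_{\leq0}$ and $P_k=P_{\leq k}-P_{\leq k-1}$.

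For $k\geq1$ we always write $\lambda=2^k$, and we let $b_k$ stand for either $P_kb$ or $\lambda^{-1}\p_tP_kb$. With constants depending only on $M$ and $\alpha$,
\begin{equation}\label{eq_LP}
\begin{gathered}
|\p_tP_0b|+|b-P_0b|+|b-P_{\leq k}b|+|b_k|\leq C,\\
|g_k|\leq C\lambda^{-\alpha},\qquad\norm{b_k(x,\cdot)}_{L^p(t,t+1)}\leq C\lambda^{-\alpha}.
\end{gathered}
\end{equation}
For $b=m_\pm$, note that $b_k=\psi(\lambda\,\cdot)*\p_tb$ with $\psi$ Schwartz. Its $L^1$ norm on unit intervals is therefore $O(\lambda^{-1})$, and the last bound follows since $\alpha<1/p$. We also have
\begin{equation}\label{eq_reproduce}
b_k=\phi_\lambda*b_k,\qquad\phi_\lambda=\lambda\phi(\lambda\,\cdot),
\end{equation}
for a Schwartz function $\phi$ whose Fourier transform is supported in $\frac14\leq|\tau|\leq4$ and equals $1$ for $\frac12\leq|\tau|\leq2$.

Let $K\geq1$ be fixed, let $R$ be large, and set
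\[
\cK=\{u:\norm u_{C^\beta(\ol B_4)}\leq KR\},\qquad\ell_k=(\lambda R)^{-1/\beta},\qquad S_k=\lambda^{\gamma-\alpha}\geq\lambda^{-1}.
\]
On balls of radius $\ell_k$, functions in $\cK$ are affine up to an error $O(1/\lambda)$. Let $\PP$ be normalized Lebesgue measure on $\{\om\in\cH:|\om|\leq R\}$, and let $E$ be a measurable subset of this ball. A family $(u_\om)_{\om\in E}$ in $\cK$, continuous in $\om$ in the $C^1$ norm, is \emph{spread} if
\begin{align}
\PP\{\om\in E:|u_\om(x)-t|\leq\delta\}&\leq C\frac\delta R,\label{eq_S1}\\
\PP\Big\{\om\in E:|u_\om(x)-t|\leq\delta,\ |\nabla u_\om(x)-\xi|\leq\frac\delta\ell\Big\}&\leq C\frac\delta R\Big(\frac\delta{\ell R}\Big)^n\label{eq_S2}
\end{align}
for all $x\in B_1$, $(t,\xi)\in\R\times\R^n$ and $0<R\ell^\beta\leq\delta\leq1$.

\begin{Lemma}\label{lem_avg}
Let $(u_\om)_{\om\in E}$ be spread and let $k\geq1$. There is a measurable function $\cM(\om,x,\ell,s)\geq0$ on $E\times B_1\times(0,\ell_k]\times\R$ with the following properties.
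\begin{enumerate}
\item[(a)] If $u\in\cK$, $\norm{u-u_\om}_\infty\leq1/\lambda$, $|s'-s|\leq1/\lambda$ and $\psi\in C_c^\beta(B_1)$, then
\[
\Big|\int b_k\big(x+\ell y,u(x+\ell y)+s'\big)\psi(y)\,dy\Big|\leq C\cM(\om,x,\ell,s)\norm\psi_{C^\beta}.
\]
\item[(b)] If $\nu\in\{p_0,p\}$ and $T\geq1+\ell R$, then
\[
\int_E1_{\{|u_\om(x)|\leq T\}}\cM(\om,x,\ell,s)^\nu\,d\PP\leq C\frac TR\lambda^{-\alpha\nu}(\lambda\ell R)^{-n}.
\]
\end{enumerate}
\end{Lemma}

Taking $T=(K+1)R$ in (b) removes both the indicator and the factor $T/R$.

\begin{proof}
Fix $\sigma\in(n/p_0,\beta)$. For given $x$ and $\ell$ define
\begin{align*}
z(t,\xi)&=\norm{1_{B_1}(y)\,b_k(x+\ell y,t+\ell\xi\cdot y)}_{H^{-\sigma}(\R^n_y)},\\
Z(t,\xi)&=\int z(t+s,\xi)\,\lambda\br{\lambda s}^{-2}\,ds.
\end{align*}
We claim that for every interval $I$ with $|I|\geq1+\ell R$,
\begin{equation}\label{eq_planes}
\int_I\int_{|\xi|\leq(K+1)R}Z(t,\xi)^\nu\,d\xi\,dt\leq C|I|\lambda^{-\alpha\nu}(\lambda\ell)^{-n}.
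\end{equation}
By Minkowski's inequality it is enough to prove this for $z$.

For $W(y,t)$ supported in $B_1\times\R$ and $j\geq0$, let $\mathcal T_jW(t,\xi)$ be the projection of the function $y\mapsto(\phi_\lambda*W)(y,t+\ell\xi\cdot y)$ to frequencies $|\zeta|\leq2^j$. This defines a bounded operator $L^\infty\to L^\infty_{t,\xi}L^2_y$. By Plancherel's theorem, and integrating first in $\xi$,
\begin{align*}
\norm{\mathcal T_jW}^2_{L^2_{t,\xi}L^2_y}&\leq C\int_{\R^n}\int_{|\zeta|\leq2^j}\int_{\lambda/4\leq|\tau|\leq4\lambda}|\widehat W(\zeta-\tau\ell\xi,\tau)|^2\,d\tau\,d\zeta\,d\xi\\
&\leq C2^{jn}(\lambda\ell)^{-n}\norm W_{L^2}^2.
\end{align*}
By interpolation, the norm of $\mathcal T_j:L^\nu\to L^\nu_{t,\xi}L^2_y$ is at most $C2^{jn/\nu}(\lambda\ell)^{-n/\nu}$. These bounds are summable with the weights $2^{-j\sigma}$.

Apply this to $W=1_{B_1}(y)1_{I'}(t)b_k(x+\ell y,t)$, where $I'$ is the $(K+2)|I|$-neighborhood of $I$. By \eqref{eq_LP}, $\norm W_{L^\nu}^\nu\leq C|I|\lambda^{-\alpha\nu}$. At the points $t+\ell\xi\cdot y$ that occur in \eqref{eq_planes}, formula \eqref{eq_reproduce} shows that $b_k$ differs from $\phi_\lambda*W$ by at most $C(\lambda|I|)^{-n-1}\leq C\lambda^{-1}(1+\lambda\ell R)^{-n}$. The contribution of this error also obeys \eqref{eq_planes}, and the claim follows.

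Put $d=\min(R,1/(\lambda\ell))$. Define $\cM(\om,x,\ell,s)$ to be the average of $Z(t+s,\xi)$ over the box
\[
|t-u_\om(x)|\leq1/\lambda,\qquad|\xi-\nabla u_\om(x)|\leq d.
\]
By \eqref{eq_S1} and \eqref{eq_S2}, a given point $(t,\xi)$ lies in this box with probability at most $C(\lambda R)^{-1}(d/R)^n$, that is, $CR^{-n-1}$ times the volume of the box. Jensen's inequality, Fubini's theorem and \eqref{eq_planes} give (b).

For (a), take $(t,\xi)$ in the box and write $u(x+\ell y)+s'=t+s+\ell\xi\cdot y+e(y)$. Both $\sup|e|$ and the H\"older seminorm of $\nabla e$ on $B_1$ are $O(1/\lambda)$, since $R\ell^\beta\leq1/\lambda$. Thus $\norm{\lambda e}_{C^\beta(B_1)}\leq C$. By \eqref{eq_reproduce}, the integral in (a) equals
\[
\iint b_k(x+\ell y,t+s+s''+\ell\xi\cdot y)\,\psi(y)\phi_\lambda(e(y)-s'')\,dy\,ds''.
\]
The function $\psi\,\phi_\lambda(e-s'')$ has norm at most $C\lambda\br{\lambda s''}^{-2}\norm\psi_{C^\beta}$ in $C^\beta_c(B_1)$, and hence in $H^\sigma$. So the integral is bounded by $CZ(t+s,\xi)\norm\psi_{C^\beta}$. Averaging over the box proves (a).
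\end{proof}

We now describe the functions at which the equation will be linearized. Let $\eta>0$ be small. A continuous function $u$ is \emph{$k$-regular} if, for each $b\in\{g,m_+,m_-\}$ and all $s\in\R$,
\begin{equation}\label{eq_decomp}
P_kb(x,u(x)+s)=\dv_xF(x,s)+f(x,s),
\end{equation}
where $F$ and $f$ are bounded and measurable, vanish for $x\notin B_1$, have spectrum with respect to $s$ in $\lambda/2\leq|\tau|\leq2\lambda$, and satisfy
\begin{equation}\label{eq_regular}
\begin{gathered}
|F(x,s)|\leq\lambda^{-1}\br{s/S_k}F^*(x),\qquad|f(x,s)|\leq\lambda^{-1}\br{\lambda s}f^*(x),\\
\norm{F^*}_{L^p}+\norm{f^*}_{L^{p_0}}\leq\eta\lambda^{-\gamma}.
\end{gathered}
\end{equation}
By \eqref{eq_reproduce}, $\p_sF$ and $\p_sf$ obey the same pointwise bounds with an extra factor $C\lambda$. We call $u$ \emph{regular} if it is $k$-regular for all $k\geq1$.

\begin{Proposition}\label{prop_exclusion}
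Let $(u_\om)_{\om\in E}$ be spread and let $k\geq1$. For all $\om\in E$ outside a set of probability at most $C_\eta R^{-\kappa}\lambda^{-\gamma}$, every $u\in\cK$ with $\norm{u-u_\om}_\infty\leq1/\lambda$ is $k$-regular.
\end{Proposition}

\begin{proof}
Let $\zeta\in C_c^\infty(B_1)$ have integral one, let $\Psi(y)=y\zeta(y)$, and write $\zeta_\ell=\ell^{-n}\zeta(\cdot/\ell)$ and $\Psi_\ell=\ell^{-n}\Psi(\cdot/\ell)$. Then $\p_\ell\zeta_\ell=-\dv\Psi_\ell$. With $W_s=P_kb(\cdot,u+s)$, we obtain \eqref{eq_decomp} by taking
\[
F(\cdot,s)=\int_0^{\ell_k}\Psi_\ell*W_s\,d\ell,\qquad f(\cdot,s)=\zeta_{\ell_k}*W_s.
\]
These functions vanish outside $B_1$ when $R$ is large. By Lemma \ref{lem_avg}(a), the pointwise bounds in \eqref{eq_regular} hold for all the functions $u$ in question with
\begin{align*}
F^*(x)&=C\lambda\int_0^{\ell_k}\Big(\sum_{i\in\mathbb Z}\br{i/(\lambda S_k)}^{-p}\cM(\om,x,\ell,i/\lambda)^p\Big)^{1/p}d\ell,\\
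f^*(x)&=C\lambda\Big(\sum_{i\in\mathbb Z}\br i^{-p_0}\cM(\om,x,\ell_k,i/\lambda)^{p_0}\Big)^{1/p_0}.
\end{align*}
We use Lemma \ref{lem_avg}(b), Minkowski's inequality and the integrability of $\ell^{-n/p}$ at $0$. Since $\lambda S_k=\lambda^{1-\alpha+\gamma}$ and $(\lambda\ell_kR)^n=(\lambda R)^\kappa$, we get
\begin{align*}
\int_E\norm{F^*}_{L^p}^p\,d\PP&\leq C\lambda^{(1-\alpha)p+1-\alpha+\gamma}(\lambda R)^{-n},\\
\int_E\norm{f^*}_{L^{p_0}}^{p_0}\,d\PP&\leq C\lambda^{(1-\alpha)p_0}(\lambda R)^{-\kappa}.
\end{align*}
The result follows from Markov's inequality and \eqref{eq_exponents}.
\end{proof}

\section{A solution map for most large data}\label{sec_map}

By a \emph{source} we mean a function $G\in C_c^\infty(B_3\setminus\ol B_2)$. We consider solutions $u\in X$ of $\Delta u+a(x,u)=G$ in $\R^n$, with $\Delta u\in L^\infty$ and jumps interpreted as in the introduction. For such $u$ we can write
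\[
G-\Delta u=g(x,u)+m_+[u]-m_-[u],
\]
where $m_\pm[u]$ is measurable and lies between $m_\pm(x,u-)$ and $m_\pm(x,u+)$. The goal of this section is the following.

\begin{Proposition}\label{prop_map}
Let $\eta$ be small and $R$ large. There is a compact set $E\subseteq\{|\om|\leq R\}$ with $\PP(E)\geq1-C_\eta R^{-\kappa}$, and a spread family $(u_\om)_{\om\in E}$ of regular solutions in $X$ of
\[
\Delta u_\om+a(x,u_\om)=0,\qquad\pi_*u_\om=\om,
\]
such that $\norm{u_\om-u_{\om'}}_X\leq C|\om-\om'|$. Moreover,
\begin{equation}\label{eq_lowerprob}
\PP\{\om\in E:|u_\om(x)|\leq2\}\geq c/R\quad\text{for all }x\in\Om.
\end{equation}
\end{Proposition}

We first show that solutions exist, and fix the constant $K$.

\begin{Lemma}\label{lem_exist}
Let $\tilde a$ be $a$ or $P_{\leq k}a$ with $k\geq0$. For any source $G$, any $D\in\cD$ and any $\om\in\cH$, there is a solution $u\in X$ of $\Delta u+\tilde a(x,u)=G$ with $\pi_Du=\om$. There is $K$, independent of $k$, such that for $G=0$ all such solutions satisfy $\norm u_{C^\beta(\ol B_4)}\leq K\max(1,|\om|)$.
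\end{Lemma}

\begin{proof}
By \eqref{eq_LP} we have $\tilde a(x,t)=V(x,t)t+e(x,t)$ with $|e|\leq C$, where $V(x,t)=\int_0^1\p_tP_0a(x,\theta t)\,d\theta$ satisfies $|V|\leq L1_\Om$. Lemma \ref{lem_iso} bounds $u$ in $X$. This bounds $\Delta u$ in $L^\infty$, and so $u$ in $C^\beta$.

If $\tilde a$ is continuous in $t$, we apply Schauder's theorem in $C(\ol B_4)$ to the map that takes $u$ to the solution of $(\Delta+V(x,u))\tilde u=G-e(x,u)$, $\pi_D\tilde u=\om$. Its range is bounded in $X$. For $\tilde a=a$, we first mollify in $t$ with a nonnegative kernel. A subsequence of the resulting solutions converges uniformly to some $u$, and their Laplacians converge weak-$*$. At each $x$, all limit points of the nonlinear terms lie between $a(x,u(x)-)$ and $a(x,u(x)+)$. The same then holds a.e.\ for their weak-$*$ limit.
\end{proof}

Next we record what regularity gives. Let $\chi\in C_c^\infty(-2,2)$ take values in $[0,1]$ and equal $1$ on $[-1,1]$.

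\begin{Lemma}\label{lem_regular}
Let $u$ be $k$-regular, $h\in X$, $s\in\R$ and $1/\lambda\leq S\leq S_k$. Then
\begin{gather}
\lambda\norm{P_kb(\cdot,u+s)}_Y+\norm{\p_tP_kb(\cdot,u+s)}_Y\leq C\eta\lambda^{-\gamma}\br{\lambda s},\label{eq_G1}\\
\chi(h/S)\big(P_kb(x,u+h)-P_kb(x,u)\big)\in\cE_{C\eta\lambda^{-\gamma}}(h),\label{eq_G2}\\
(1-\chi(\lambda h))P_kb(x,u)\in\cE_{C\eta\lambda^{-\gamma}}(h).\label{eq_G3}
\end{gather}
If $u$ is regular and $m=m_\pm$, then for each $\delta>0$ there is $e_\delta\in L^\infty(\Om)$ with
\begin{equation}\label{eq_G4}
m(x,(u+\delta)+)-m(x,(u-\delta)-)\leq\delta(C_01_\Om+e_\delta),\qquad\norm{e_\delta}_Y\leq C\eta,
\end{equation}
where $C_0$ depends only on $M$.
\end{Lemma}

\begin{proof}
Estimate \eqref{eq_G1} is immediate from \eqref{eq_decomp} and \eqref{eq_regular}. For \eqref{eq_G2} put $\tilde F(x,s)=\chi(s/S)(F(x,s)-F(x,0))$, and for \eqref{eq_G3} put $\tilde F(x,s)=(1-\chi(\lambda s))F(x,0)$. Define $\tilde f$ from $f$ in the same way. In both cases
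\[
\tilde F(x,0)=0,\qquad|\p_s\tilde F|\leq CF^*,\qquad|\tilde f|\leq C|s|f^*,
\]
and the function to be estimated equals
\[
\dv\big(\tilde F(x,h(x))\big)-\p_s\tilde F(x,h)\cdot\nabla h+\tilde f(x,h).
\]
This chain rule follows by mollifying \eqref{eq_decomp} in $x$ with $s$ fixed, since all $s$-derivatives of the terms involved are bounded. It remains to take $A_1=\tilde F(x,h)/h$, $A_2=-\p_s\tilde F(x,h)$ and $A_3=\tilde f(x,h)/h$, with $0/0=0$.

For \eqref{eq_G4}, choose a Schwartz function $\vartheta\geq1_{[-1,1]}$ with compact spectrum. Since $\p_tm$ is a nonnegative measure, the left hand side is at most
\[
\delta\sum_{k\geq0}\int\p_tP_km(x,u(x)+\delta s)\vartheta(s)\,ds.
\]
The integral with $k=0$ is bounded by $C_01_\Om$. Those with $k\geq1$ vanish unless $\lambda\delta\leq C$, and then \eqref{eq_G1} bounds their norms in $Y$ by $C\eta\lambda^{-\gamma}$.
\end{proof}

\begin{Lemma}\label{lem_spread}
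Let $k\geq0$ and let $E\subseteq\{|\om|\leq R\}$ be measurable. Suppose that for each $\om\in E$ the function $u_\om\in X$ solves $\Delta u_\om+P_{\leq k}a(x,u_\om)=0$ with $\pi_*u_\om=\om$, and is $j$-regular for $1\leq j\leq k$. Then $\norm{u_\om-u_{\om'}}_X\leq C|\om-\om'|$ and the family is spread, with constants independent of $k$.
\end{Lemma}

\begin{proof}
Let $u=u_\om$, $u'=u_{\om'}$ and $h=u'-u$. For $1\leq j\leq k$, split $P_jb(x,u')-P_jb(x,u)$ by the cutoffs $\chi(2^jh)$ and $1-\chi(2^jh)$. Apply \eqref{eq_G2} at $u$ to the first part, and \eqref{eq_G3} at both $u$ and $u'$ to the second. Summing in $j$ gives $(\Delta+V)h\in\cE_{C\eta}(h)$, where $V$ is a difference quotient of $P_0a$. For small $\eta$, Lemma \ref{lem_lower} applies to $h$. Part (a) gives the Lipschitz bound and shows that $\om\mapsto\pi_Du_\om$ is bi-Lipschitz on $E$ for each $D\in\cD$. The family lies in $\cK$ by Lemma \ref{lem_exist}, so it is also continuous in $C^1$.

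Given $x\in B_1$, choose $D$ with $x\in\frac18D$. Write $\pi_Du_\om=(\mu_0,\mu_1,\mu_2)$, where the components are the terms of degree $0$, $1$ and at least $2$ about the center of $D$. These coordinates range over a set of diameter at most $CR$. For two parameters in the event in \eqref{eq_S1} we have $|h(x)|\leq2\delta$. By Lemma \ref{lem_lower}(b), for fixed $(\mu_1,\mu_2)$ the coordinate $\mu_0$ is confined to an interval of length $C\delta$. For two parameters in the event in \eqref{eq_S2} we also have $\sup_{B(x,\ell)}|h|\leq C\delta$, where $\ell\leq R^{-1/2}\leq\rho/8$. By Lemma \ref{lem_lower}(c), for fixed $\mu_2$ the coordinate $\mu_1\in\R^n$ is confined to a ball of radius $C\delta/\ell$. Both estimates now follow from Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_map}]
For every $\om\in\cH$, Lemmas \ref{lem_iso} and \ref{lem_exist} give a unique solution $u^0_\om$ of $\Delta u+P_0a(x,u)=0$ with $\pi_*u=\om$. Let $E_0=\{|\om|\leq R\}$. We construct measurable sets $E_k\subseteq E_{k-1}$ and, for $\om\in E_k$, solutions $u_\om^k$ of $\Delta u+P_{\leq k}a(x,u)=0$, $\pi_*u=\om$, such that
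\begin{enumerate}
\item[(i)] $\PP(E_{k-1}\setminus E_k)\leq C_\eta R^{-\kappa}2^{-k\gamma}$;
\item[(ii)] every $u\in\cK$ with $\norm{u-u_\om^{k-1}}_\infty\leq2^{-k}$ is $k$-regular;
\item[(iii)] $\norm{u_\om^k-u_\om^{k-1}}_X\leq2^{-k-1}$.
\end{enumerate}

Suppose that this has been done up to $k-1$. By (ii) and (iii), $u_\om^{k-1}$ is $j$-regular for $1\leq j\leq k-1$. Lemma \ref{lem_spread} and Proposition \ref{prop_exclusion} give a set $E_k$ satisfying (i) and (ii). For $\om\in E_k$ write $u=u_\om^{k-1}$. Then $u_\om^k=u+h$ is a solution if $\pi_*h=0$ and
\[
(\Delta+V_h)h=-P_ka(x,u)-\sum_{j=1}^k\big(P_ja(x,u+h)-P_ja(x,u)\big),
\]
where $V_h=\int_0^1\p_tP_0a(x,u+\theta h)\,d\theta$. If $\norm h_X\leq2^{-k-1}$, then $\chi(2^jh)=1$ in $\Om$ for $j\leq k$. By \eqref{eq_G1} and \eqref{eq_G2}, the right hand side has norm at most $C\eta2^{-k}$ in $Y$. For small $\eta$, solving the linear equation by Lemma \ref{lem_iso} therefore maps the ball $\norm h_X\leq2^{-k-1}$ into itself. In the uniform topology this ball is compact and the map is continuous. Schauder's theorem gives $h$, which completes the induction.

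Let $E$ be a compact subset of $\bigcap E_k$ with $\PP(E)\geq1-C_\eta R^{-\kappa}$, and put $u_\om=\lim u_\om^k$. This function belongs to $\cK$ and is regular by (ii) and (iii). The convergence holds in $C^1$, uniformly in $\om$, so the Lipschitz bound and \eqref{eq_S1}--\eqref{eq_S2} persist with larger constants. Integrating \eqref{eq_G4} and letting $\delta\to0$ shows that $a(x,\cdot)$ is continuous at $u_\om(x)$ for a.e.\ $x$. Hence $P_{\leq k}a(x,u_\om^k)\to a(x,u_\om)$ boundedly a.e., and $u_\om$ is a solution.

To prove \eqref{eq_lowerprob}, choose $D$ with $x\in\frac18D$. The map $\om\mapsto\pi_Du^0_\om$ is a bi-Lipschitz bijection of $\cH$ by Lemmas \ref{lem_iso} and \ref{lem_exist}. In the coordinates $(\mu_0,\mu_1,\mu_2)$, the value $u^0_\om(x)$ is Lipschitz and is bounded at the origin. It is bi-Lipschitz in $\mu_0$ by Lemma \ref{lem_lower}(b). So whenever $|(\mu_1,\mu_2)|\leq\eps R$, we have $|u_\om^0(x)|\leq1$ for $\mu_0$ in an interval of length $c$ on which $|\mu_0|\leq C(1+\eps R)$. For a small fixed $\eps$ these points satisfy $|\om|\leq R$. Thus $\PP\{|u_\om^0(x)|\leq1\}\geq c/R$. Since $\norm{u_\om-u^0_\om}_\infty\leq1$ and $\kappa>1$, we obtain \eqref{eq_lowerprob}.
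\end{proof}

\section{Linearization at regular solutions}\label{sec_lin}

The inclusion $C_{a_1}\subseteq C_{a_2}$ produces solutions that are not known to be regular. We must therefore compare a regular solution with an arbitrary one.

\begin{Proposition}\label{prop_stability}
Let $\eta$ be small, and let $u\in X$ be a regular solution of $\Delta u+a(x,u)=0$. If $u+h\in X$ is any solution with source $G$, then
\[
\norm h_X\leq C(|\pi_*h|+\norm G_Y).
\]
In particular, $u$ is the only solution in $X$ with zero source and the given value of $\pi_*u$.
\end{Proposition}

\begin{proof}
By \eqref{eq_LP} and the choice of $S_k$,
\begin{equation}\label{eq_outside}
(1-\chi(h/S_k))\,|P_kg(x,u+h)-P_kg(x,u)|\leq C\lambda^{-\alpha}|h|/S_k=C\lambda^{-\gamma}|h|.
\end{equation}
We use this and \eqref{eq_G2} for $g$, and \eqref{eq_G4} for $m_\pm$. This gives $\Delta h=G+G_1+G_2+G_3$, where
\[
|G_1|\leq C_11_\Om|h|,\qquad\norm{G_2}_Y\leq C\eta\norm h_X,
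\]
and for every $\delta>0$,
\[
|G_3|\leq\delta(C_11_\Om+e_\delta)\ \text{ on }\{|h|\leq\delta\},\qquad\norm{e_\delta}_Y\leq C\eta.
\]
The constant $C_1$ depends only on $M,\alpha,\gamma$, so we may assume that $L\geq2C_1$. Taking $\delta=\norm h_\infty$, we find
\[
|\br{G_3,\psi}|\leq\norm h_\infty\int(C_11_\Om+e_\delta)|\psi|\,dx\leq C\norm h_\infty\norm\psi_{W^{1,p'}}.
\]
Hence \eqref{eq_elliptic} gives $\norm h_X\leq C(\norm h_\infty+\norm G_Y)$ for small $\eta$.

The properties listed above are preserved when $h$, $G$ and the $G_i$ are multiplied by a constant. If the proposition were false, there would be functions $h_i$ having these properties with $\eta_i\to0$, $\norm{h_i}_X=1$, $\pi_*h_i\to0$ and sources tending to zero. A subsequence converges weakly in $X$ and uniformly to some $h\neq0$ with $\pi_*h=0$. If $\psi$ is a test function supported in $\{|h|<\delta\}$, the bounds above give $|\br{\Delta h,\psi}|\leq2C_1\delta\int_\Om|\psi|$ in the limit. Thus $|\Delta h|\leq L1_\Om|h|$, contrary to Lemma \ref{lem_growth}.
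\end{proof}

For a regular function $u$, define
\begin{equation}\label{eq_q}
q^b=\sum_{k\geq0}\p_tP_kb(\cdot,u),\qquad q=q^g+q^{m_+}-q^{m_-}.
\end{equation}
The terms with $k\geq1$ are $O(\eta\lambda^{-\gamma})$ in $Y$ and $O(\lambda)$ in $L^2$. By interpolation, $q\in Y\cap H^{-1+\eps}$ for some $\eps>0$. It is supported in $\ol\Om$ and differs by $O(\eta)$ in $Y$ from a potential bounded by $L$. We now fix $\eta$ so small that the preceding results hold and that, by Lemma \ref{lem_iso}, the problem
\begin{equation}\label{eq_linearized}
(\Delta+q)v=G,\qquad\pi_*v=H
\end{equation}
has a unique solution $v\in X$ for all $G\in Y$ and $H\in\cH$.

\begin{Proposition}\label{prop_derivative}
Let $u$ be as in Proposition \ref{prop_stability} and let $\eps_i\downarrow0$. Suppose that $u+h_i\in X$ are solutions with sources $\eps_iG$, and that $\pi_*h_i/\eps_i\to H$. Then $h_i/\eps_i$ converges uniformly on $B_4$ to the solution of \eqref{eq_linearized}.
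\end{Proposition}

\begin{proof}
The sequence $h_i/\eps_i$ is bounded in $X$ by Proposition \ref{prop_stability}. It suffices to show that the limit $v$ of any weakly and uniformly convergent subsequence solves \eqref{eq_linearized}.

For each $k$, the quotient $(P_kg(x,u+h_i)-P_kg(x,u))/\eps_i$ tends to $\p_tP_kg(x,u)v$. For $k\geq1$ its norm in $Y$ is at most $C\lambda^{-\gamma}$, by \eqref{eq_G2} and \eqref{eq_outside}. Hence $(g(x,u+h_i)-g(x,u))/\eps_i\to q^gv$.

Let $m=m_\pm$. For $0\leq\psi\in C_c^\infty(B_2)$ consider the nondecreasing function
\[
\Lambda(s)=\int m(x,u(x)+s)\psi(x)\,dx.
\]
Let $\mu_\delta$ be the derivative, as a measure, of $s\mapsto\Lambda(\delta s)/\delta$. By \eqref{eq_G4}, $\mu_\delta([-T,T])\leq C_\psi T$ for all $T,\delta>0$. If $\vartheta$ is a Schwartz function with compact spectrum, then \eqref{eq_G1} and dominated convergence give, as $\delta\to0$,
\[
\int\vartheta\,d\mu_\delta=\sum_{2^k\leq C/\delta}\int\br{\p_tP_km(\cdot,u+\delta s),\psi}\vartheta(s)\,ds\to\br{q^m,\psi}\int\vartheta\,ds.
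\]
Such functions $\vartheta$ are dense in the Schwartz space, so $\mu_\delta\to\br{q^m,\psi}\,ds$ vaguely. It follows that $q^m$ is a nonnegative measure and that $\Lambda$ is differentiable at $0$, with $\Lambda'(0)=\br{q^m,\psi}$. In particular $\int m[u]\psi\,dx=\Lambda(0)$.

Suppose that $v_-<v<v_+$ on the support of $\psi$, with constants $v_\pm$. For large $i$, monotonicity gives
\[
\Lambda(\eps_iv_-)\leq\int m[u+h_i]\psi\,dx\leq\Lambda(\eps_iv_+).
\]
So all limit points of $\eps_i^{-1}\int(m[u+h_i]-m[u])\psi\,dx$ lie between $v_-\br{q^m,\psi}$ and $v_+\br{q^m,\psi}$. Since $v$ is continuous, a fine partition of unity shows that $(m[u+h_i]-m[u])/\eps_i\to q^mv$ in distributions. Thus $(\Delta+q)v=G$, and clearly $\pi_*v=H$.
\end{proof}

\section{Inverse problem}\label{sec_inverse}

Assume that $C_{a_1}\subseteq C_{a_2}$, and let $R$ run through large powers of two. Let $E^R$ be the intersection of the sets given by Proposition \ref{prop_map} for $a_1$ and $a_2$, so that $\PP(E^R)\geq1-CR^{-\kappa}$. For $\om\in E^R$ we have regular solutions $u_{1,\om},u_{2,\om}$ and the corresponding potentials $q_{1,\om},q_{2,\om}$ from \eqref{eq_q}. By Proposition \ref{prop_stability}, they do not depend on $R$. Put
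\[
\varphi_\om=u_{2,\om}-u_{1,\om}.
\]

\begin{Lemma}\label{lem_equal}
If $\om\in E^R$, then $\varphi_\om=0$ outside $\Om$ and $q_{1,\om}=q_{2,\om}$. Moreover, $\norm{\varphi_{\om'}-\varphi_\om}_\infty=o(|\om'-\om|)$ as $\om'\to\om$ in $E^R$.
\end{Lemma}

\begin{proof}
Let $u\in X$ be a solution for $a_1$ with a source $G$. Replace $u|_\Om$ by a solution for $a_2$ with the same Cauchy data. The result is a solution in $X$ for $a_2$, with the same source and the same value of $\pi_*$. If $u=u_{1,\om}$, it must equal $u_{2,\om}$ by Proposition \ref{prop_stability}. This proves the first claim.

Write $q_j=q_{j,\om}$, and let $w_j\in H^1(B_3)$ be real solutions of $(\Delta+q_j)w_j=0$. Since $q_j\in W^{-1,p}$ with $p>n$, the usual elliptic bootstrap gives $w_j\in W^{1,p}_{\mathrm{loc}}(B_3)$. Multiply $w_1$ by a function in $C_c^\infty(B_3)$ that equals $1$ near $\ol B_2$. We obtain $v_1\in X$ such that $G=(\Delta+q_1)v_1$ is a source.

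By Lemma \ref{lem_exist} there are solutions $u_{1,\om}+h_{1,\eps}$ for $a_1$ with source $\eps G$ and $\pi_*h_{1,\eps}=\eps\pi_*v_1$. The replacement above gives solutions $u_{2,\om}+h_{2,\eps}$ for $a_2$, with $h_{2,\eps}=h_{1,\eps}$ outside $\Om$. By Proposition \ref{prop_derivative}, $h_{j,\eps}/\eps\to v_j$, where $(\Delta+q_2)v_2=G$ and $v_2-v_1$ is supported in $\ol\Om$. Testing the equation $(\Delta+q_2)(v_2-v_1)=(q_1-q_2)w_1$ against $w_2$ gives
\[
\br{q_1-q_2,w_1w_2}=0.
\]
By bilinearity this also holds for complex solutions. Proposition \ref{prop_products} gives $q_1=q_2$.

Finally, let $\om_i\to\om$ in $E^R$, and pass to a subsequence along which $(\om_i-\om)/|\om_i-\om|$ converges. By Proposition \ref{prop_derivative}, the quotients $(u_{j,\om_i}-u_{j,\om})/|\om_i-\om|$ for $j=1,2$ converge uniformly to the solution of one and the same problem \eqref{eq_linearized}. This proves the last claim.
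\end{proof}

The set $E^R$ need not be connected, so we cannot conclude at once that $\varphi_\om$ is constant. Instead we use that $\kappa>1$.

\begin{Lemma}\label{lem_gauge}
There are a continuous function $\varphi$ vanishing outside $\Om$ and compact sets $\tilde E^R\subseteq E^R$ such that, as $R\to\infty$,
\[
\PP(\tilde E^R)\to1,\qquad\sup_{\om\in\tilde E^R}\norm{\varphi_\om-\varphi}_\infty\to0.
\]
\end{Lemma}

\begin{proof}
Let $\om,\om'\in E^R$ and fix $x$. Extend the function $\om''\mapsto\varphi_{\om''}(x)$ from $[\om,\om']\cap E^R$ to the segment $[\om,\om']$ by linear interpolation. The extension has Lipschitz constant at most $C$, and its derivative vanishes a.e.\ on $[\om,\om']\cap E^R$ by Lemma \ref{lem_equal}. Hence
\[
\norm{\varphi_\om-\varphi_{\om'}}_\infty\leq CR\int_0^11_{\cH\setminus E^R}\big((1-\theta)\om+\theta\om'\big)\,d\theta.
\]
If $\om$ and $\om'$ are independent with law $\PP$, then the law of $(1-\theta)\om+\theta\om'$ is at most $2^{\dim\cH}\PP$. So there is $\om_R\in E^R$ with
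\[
\int_{E^R}\norm{\varphi_\om-\varphi_{\om_R}}_\infty\,d\PP\leq CR^{1-\kappa}.
\]
The set $E^R\cap E^{2R}$ fills a fixed proportion of both parameter balls. Therefore $\norm{\varphi_{\om_R}-\varphi_{\om_{2R}}}_\infty\leq CR^{1-\kappa}$. It follows that $\varphi_{\om_R}$ converges uniformly to some $\varphi$, at the rate $R^{1-\kappa}$. By Markov's inequality we may take $\tilde E^R=\{\om\in E^R:\norm{\varphi_\om-\varphi}_\infty\leq R^{(1-\kappa)/2}\}$.
\end{proof}

Next we see how the graphs of the solutions fill $\Om\times\R$. Define $\Theta_R$ by
\[
\iint\psi\,\Theta_R\,dx\,dt=R\int_{\tilde E^R}\int_\Om\psi(x,u_{1,\om}(x))\,dx\,d\PP.
\]
By \eqref{eq_S1}, $0\leq\Theta_R\leq C$. We pass to a subsequence along which $\Theta_R\to\Theta$ weak-$*$ in $L^\infty(\Om\times\R)$.

\begin{Lemma}\label{lem_density}
The function $\Theta$ is independent of $t$, and $\Theta\geq c>0$ a.e.
\end{Lemma}

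\begin{proof}
Let $\psi=\psi_1(x)\psi_2(t)\in C_c^\infty(\Om\times\R)$ and $\eps>0$. Let $\vartheta$ be a continuous function on $\R^n$ with values in $[0,1]$, equal to $0$ near the origin and to $1$ outside $B_\eps$. Write $U_\om=u_{1,\om}/R$, and insert the factor $\vartheta(\nabla U_\om(x))$ in the integral defining $\Theta_R$. By \eqref{eq_S2} with $\delta=1$ and $\ell=1/(\eps R)$, this changes the integral by at most $C_\psi\eps^n$ for large $R$. The same is true with $E^R$ in place of $\tilde E^R$. By the coarea formula,
\begin{gather*}
R\int\psi_1(x)\psi_2(RU)\vartheta(\nabla U)\,dx=\int\psi_2(t)J(U,t/R)\,dt,\\
J(U,s)=\int_{\{U=s\}}\frac{\psi_1\vartheta(\nabla U)}{|\nabla U|}\,dS.
\end{gather*}
The implicit function theorem shows that $J$ is continuous on $C^1(\ol\Om)\times\R$. The functions $U_\om$ lie in a compact subset of $C^1(\ol\Om)$ that is independent of $R$. So the last integral is bounded uniformly in $\om$ and $R$, and it tends to zero uniformly in $\om$ if $\int\psi_2=0$.

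Let $R\to\infty$ and then $\eps\to0$. We find that $\Theta$ is independent of $t$, and that $\Theta$ is unchanged if $\tilde E^R$ is replaced by $E^R$. Now \eqref{eq_lowerprob} gives $\int_{-2}^2\Theta\,dt\geq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $\psi\in C_c^\infty(\Om\times\R)$. We test the identity $q_{1,\om}=q_{2,\om}$ against $\psi(x,u_{1,\om}(x))$ and integrate in $\om$. To control the series \eqref{eq_q}, we claim that for $j=1,2$ and $k\geq1$,
\begin{equation}\label{eq_tail}
R\int_{\tilde E^R}\Big|\int\p_tP_ka_j(x,u_{j,\om})\,\psi(x,u_{1,\om})\,dx\Big|\,d\PP\leq C_\psi\lambda^{-\gamma}.
\end{equation}
Let $\ell=\min(\ell_k,1/R)$, so that $(\lambda\ell R)^n\geq\lambda^\kappa$. In the inner integral replace $x$ by $x+\ell y$ and integrate against $\zeta(y)\,dy$, where $\zeta\in C_c^\infty(B_1)$ has integral one. Since $\ell R\leq1$, the function
\[
y\mapsto\zeta(y)\psi(x+\ell y,u_{1,\om}(x+\ell y))
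\]
is bounded in $C^\beta$. By Lemma \ref{lem_gauge}, it vanishes unless $x\in B_1$ and $|u_{j,\om}(x)|\leq T$, for some $T\geq2$ independent of $R$ and $k$. Apply Lemma \ref{lem_avg} to the family $(u_{j,\om})$, with $b_k=\lambda^{-1}\p_tP_kb$ and $\nu=p_0$. H\"older's inequality and \eqref{eq_S1} bound the left hand side of \eqref{eq_tail} by
\[
C_\psi R\lambda\,(T/R)^{1-1/p_0}\big((T/R)\lambda^{-\alpha p_0-\kappa}\big)^{1/p_0}\leq C_\psi\lambda^{1-\alpha-\kappa/p_0}.
\]
Thus \eqref{eq_tail} follows from \eqref{eq_exponents}.

By Lemma \ref{lem_equal} and \eqref{eq_tail}, for every $k$,
\[
\Big|R\int_{\tilde E^R}\int\big(\p_tP_{\leq k}a_1(x,u_{1,\om})-\p_tP_{\leq k}a_2(x,u_{2,\om})\big)\psi(x,u_{1,\om})\,dx\,d\PP\Big|\leq C_\psi2^{-k\gamma}.
\]
For fixed $k$, the function $\p_tP_{\leq k}a_2$ is uniformly Lipschitz in $t$. By Lemma \ref{lem_gauge} we may replace $u_{2,\om}$ by $u_{1,\om}+\varphi$, with an error that vanishes as $R\to\infty$. Writing $d(x,t)=a_1(x,t)-a_2(x,t+\varphi(x))$, we obtain
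\[
\Big|\iint(\p_tP_{\leq k}d)\,\psi\,\Theta\,dx\,dt\Big|\leq C_\psi2^{-k\gamma}.
\]
Since $\Theta$ does not depend on $t$, we can integrate by parts and let $k\to\infty$. This gives $\p_t(\Theta d)=0$. As $\Theta\geq c$, the function $d$ agrees a.e.\ with a bounded function $d(x)$.

It remains to show that $d=\Delta\varphi$. Let $\om\in\tilde E^R$ and $\norm{\varphi_\om-\varphi}_\infty\leq\delta\leq1$. The equation for $u_{1,\om}$ says that $-\Delta u_{1,\om}-d$ lies between the one-sided limits of $a_2(x,\cdot)$ at the point $u_{1,\om}+\varphi$, which is within $\delta$ of $u_{2,\om}$. Compare this with the equation for $u_{2,\om}$. By \eqref{eq_admissible} and \eqref{eq_G4},
\[
\norm{\Delta\varphi_\om-d}_{L^1(\R^n)}\leq C\delta^\alpha.
\]
Letting $R\to\infty$ gives $\Delta\varphi=d$ in $\R^n$. Hence $\varphi\in W^{2,r}(\R^n)$. It vanishes outside $\Om$, so it has zero Cauchy data on $\p\Om$, and $a_1=T_\varphi a_2$ a.e.

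Conversely, if $a_1=T_\varphi a_2$ a.e., then for a.e.\ $x$ the two sides have the same one-sided limits at every $t$. Thus $u\mapsto u+\varphi$ is a bijection between the solutions of the two equations, and it preserves Cauchy data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The $a_j$ are admissible, so $a_1=T_\varphi a_2$ by Theorem \ref{thm2}. If $w$ is the common solution, then both $w$ and $w+\varphi$ solve the equation for $a_2$. Monotonicity gives $\varphi\Delta\varphi\geq0$ a.e. Integration by parts shows that $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_example}]
We use the well-known formation of dead cores. Let $\Om=B_3$. For $|x|\leq1$ put $a_1=0$ and $a_2=-t$. For $1<|x|<3$ put $a_1=a_2=-A|t|^\alpha\operatorname{sgn}t$. Let $u$ solve either equation with $|u|\leq R$ on $\p\Om$. Then $|u|\leq R$ in $\Om$ by the maximum principle. For $|x_0|=2$, the function $W=R|2(x-x_0)|^{2/(1-\alpha)}$ satisfies $\Delta W\leq AW^\alpha$ if $A$ is large, and $W=R$ on $\p B(x_0,\frac12)$. The comparison principle gives $|u(x_0)|\leq W(x_0)=0$. Thus $u$ vanishes on $\p B_2$, and hence in $B_2$. It therefore solves both equations.
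\end{proof}

\section{Products of solutions}\label{sec_products}

We finish with the linear result used in Lemma \ref{lem_equal}. Uniqueness for potentials in $W^{-1,3}$ in dimension three is due to Haberman \cite{Ha18}. Uniqueness for $W^{1,n}$ conductivities is due to Haberman \cite{Ha15} for $n=3,4$, and to Chen, Jiang, Liu and Tao \cite{CJLT26} for all $n\geq4$. Our potentials need not come from conductivities, so we include a proof. It is an adaptation of the averaged trace norm method of \cite{CJLT26}.

\begin{Proposition}\label{prop_products}
Let $n\geq3$, $p>n$ and $0<\eps<1$, and let $q_1,q_2\in W^{-1,p}(\R^n)\cap H^{-1+\eps}(\R^n)$ be real and supported in $B_1$. If $\br{q_1-q_2,w_1w_2}=0$ for all $w_j\in H^1(B_3)$ with $(\Delta+q_j)w_j=0$, then $q_1=q_2$.
\end{Proposition}

\begin{proof}
For a unit vector $e$ and large $\tau$, the operator $e^{\mp\tau e\cdot x}\Delta e^{\pm\tau e\cdot x}$ has the symbol $\mathfrak p_\pm(\xi)=\tau^2-|\xi|^2\pm2i\tau e\cdot\xi$. It vanishes on the sphere $\Sigma=\{\xi\perp e:|\xi|=\tau\}$. Let $\mu=|\mathfrak p_\pm|+\tau$, and let $\cX$ and $\cX^*$ have the norms $\norm{\mu^{1/2}\hat u}_{L^2}$ and $\norm{\mu^{-1/2}\hat u}_{L^2}$. Fix $\chi_0\in C_c^\infty(\R^n)$ equal to $1$ on $B_3$. By \cite[Lemma 2.2]{HT13}, the operators $\mathcal G_\pm=\chi_0\mathfrak p_\pm(D)^{-1}\chi_0$ are bounded from $\cX^*$ to $\cX$, uniformly in $\tau$ and $e$.

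\emph{Step 1. The potentials are small up to low rank.} Multiplication by $q_j$, as an operator $\cX\to\cX^*$, corresponds up to a constant to the kernel $\mu(\xi)^{-1/2}\hat q_j(\xi-\xi')\mu(\xi')^{-1/2}$ on $L^2$. The part with $|\xi|,|\xi'|\geq2\tau$ tends to zero in norm as $\tau\to\infty$, because $\mu\geq c\br\xi^2$ there and $q_j:H^1\to H^{-1}$ is compact. Since $\mu\geq c\tau(1+\operatorname{dist}(\xi,\Sigma))$, we have
\[
\int_{|\xi|\leq2\tau}\frac{d\xi}{\mu(\xi)\mu(\xi+k)}\leq
\begin{cases}C\tau^{n-4}\log\tau,&|k|\leq4\tau,\\ C\tau^{n-2}|k|^{-2},&|k|\geq4\tau,\end{cases}
\]
using the Cauchy--Schwarz inequality in the first case. So the squared Hilbert--Schmidt norm of the remaining part is $O(\tau^{n-2-2\eps}\log\tau)$. It follows that, for any fixed $\delta>0$, $q_j$ is the sum of an operator of norm at most $\delta$ and an operator of rank $o(\tau^{n-2})$. With $q_+=q_1$, $q_-=q_2$ and $q=q_1-q_2$, we may therefore write
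\[
I+\mathcal G_\pm q_\pm=A_\pm+K_\pm,\qquad q=A_0+K_0,
\]
where $\norm{A_\pm-I}\leq\frac12$, $\norm{A_0}\leq1$, and $K_\pm,K_0$ have rank $o(\tau^{n-2})$ uniformly in $e$.

\emph{Step 2. Exact solutions.} Let $\tau\in[T,2T]$ and $J=\lceil T^{n-2}\rceil$. Take points $\xi_l^\pm\in\Sigma$ for $1\leq l\leq J$. For $z\in\mathbb C^J$ put
\[
v_\pm(z)=\sum_lz_le^{i\xi_l^\pm\cdot x},\qquad r_\pm(z)=-A_\pm^{-1}\mathcal G_\pm(q_\pm v_\pm(z)).
\]
If $K_\pm r_\pm=0$, then $e^{\pm\tau e\cdot x}(v_\pm+r_\pm)$ solves $(\Delta+q_\pm)w=0$ in $B_3$. Let $Q$ and $Q'$ be the matrices of the bilinear forms
\[
\br{q,v_+v_-}\qquad\text{and}\qquad\br{qv_+,r_-}+\br{qv_-,r_+}+\br{A_0r_+,r_-}
\]
on $\mathbb C^J\times\mathbb C^J$. By hypothesis, the sum of these forms vanishes when $K_+r_+$, $K_-r_-$ and $K_0r_+$ vanish. Hence $Q+Q'$ has rank $o(J)$.

If $\Pi$ is the orthogonal projection onto the range of $Q+Q'$, then $Q=\Pi Q-(I-\Pi)Q'$. Each of the three terms of $Q'$ is a product of two Hilbert--Schmidt operators. Denoting the trace and Hilbert--Schmidt norms by $\norm\cdot_1$ and $\norm\cdot_2$, we obtain
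\begin{equation}\label{eq_trace}
\sum_l|Q_{ll}|\leq\norm Q_1\leq o(J^{1/2})\norm Q_2+C\sum_{l,j,\pm}\norm{q_je^{i\xi_l^\pm\cdot x}}_{\cX^*}^2.
\end{equation}

\emph{Step 3. Averaging.} Fix $s>0$. Choose $\tau\in[T,2T]$ and $e\in S^{n-1}$ independently and uniformly. Then choose independent, uniformly distributed orthonormal pairs $(\theta_l,\theta_l')$ in $e^\perp$, and set
\[
\xi_l^\pm=\tfrac s2\theta_l\pm(\tau^2-\tfrac{s^2}4)^{1/2}\theta_l'.
\]
We have $|Q_{ll'}|=|\hat q(\xi_l^++\xi_{l'}^-)|$. So the expectation of the left hand side of \eqref{eq_trace} is $J$ times the mean of $|\hat q|$ over the sphere of radius $s$.

The distance between two independent uniform points of $S^{n-2}$ has density $c\,t^{n-3}(4-t^2)^{(n-4)/2}$ on $(0,2)$. For $l\neq l'$ the law of $\xi_l^++\xi_{l'}^-$ is rotation invariant, and after averaging in $\tau$ its density is thus at most $CT^{2-n}|k|^{-2}$. Since $\int|\hat q_j(k)|^2|k|^{-2}\,dk<\infty$, we get $\EE\norm Q_2^2\leq CJ$.

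Finally, $|\mathfrak p_\pm(\xi_l^\pm+k)|=|k|\,\big||k|+2\zeta\big|$ with $\zeta=(\xi_l^\pm+i\tau e)\cdot k/|k|$. Given $\tau$, the variable $\zeta/\tau$ has density $c(1-|z|^2)^{(n-4)/2}$ on the unit disc. After averaging in $\tau$, the density of $\zeta$ is at most $CT^{-2}$ and is supported in $|\zeta|\leq2T$. Therefore
\[
\EE\norm{q_je^{i\xi_l^\pm\cdot x}}_{\cX^*}^2\leq C\int\frac{|\hat q_j(k)|^2}{|k|(T+|k|)}\,dk\to0\qquad\text{as }T\to\infty.
\]
The right hand side of \eqref{eq_trace} thus has expectation $o(J)$. It follows that $\hat q$ vanishes on the sphere of radius $s$. Since $s>0$ was arbitrary, $q=0$.
\end{proof}

\begin{thebibliography}{CLLOZ26}

\bibitem[Am04]{Am04} L. Ambrosio, \emph{Transport equation and Cauchy problem for $BV$ vector fields}, Invent. Math. 158 (2004).

\bibitem[CG16]{CG16} R. Catellier and M. Gubinelli, \emph{Averaging along irregular curves and regularisation of ODEs}, Stochastic Process. Appl. 126 (2016).

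\bibitem[CJ10]{CJ10} N. Champagnat and P.-E. Jabin, \emph{Well posedness in any dimension for Hamiltonian flows with non $BV$ force terms}, Comm. Partial Differential Equations 35 (2010).

\bibitem[CJLT26]{CJLT26} L. Chen, Y. Jiang, H. Liu and L. Tao, \emph{Determining $W^{1,n}$ conductivities for Calder\'on's problem in $\R^n$}, arXiv:2610.01529.

\bibitem[CLLOZ26]{CLLOZ26} C. I. C\^arstea, M. Lassas, J. Lu, L. Oksanen and Z. Zhao, \emph{An inverse free boundary problem}, arXiv:2608.21153.

\bibitem[Da07]{Da07} A. M. Davie, \emph{Uniqueness of solutions of stochastic differential equations}, Int. Math. Res. Not. (2007).

\bibitem[FO20]{FO20} A. Feizmohammadi and L. Oksanen, \emph{An inverse problem for a semi-linear elliptic equation in Riemannian geometries}, J. Differential Equations 269 (2020).

\bibitem[GLPS88]{GLPS88} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988).

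\bibitem[Ha15]{Ha15} B. Haberman, \emph{Uniqueness in Calder\'on's problem for conductivities with unbounded gradient}, Comm. Math. Phys. 340 (2015).

\bibitem[Ha18]{Ha18} B. Haberman, \emph{Unique determination of a magnetic Schr\"odinger operator with unbounded magnetic potential from boundary data}, Int. Math. Res. Not. (2018).

\bibitem[HT13]{HT13} B. Haberman and D. Tataru, \emph{Uniqueness in Calder\'on's problem with Lipschitz conductivities}, Duke Math. J. 162 (2013).

\bibitem[IN95]{IN95} V. Isakov and A. Nachman, \emph{Global uniqueness for a two-dimensional semilinear elliptic inverse problem}, Trans. Amer. Math. Soc. 347 (1995).

\bibitem[Is93]{Is93} V. Isakov, \emph{On uniqueness in inverse problems for semilinear parabolic equations}, Arch. Rational Mech. Anal. 124 (1993).

\bibitem[IS94]{IS94} V. Isakov and J. Sylvester, \emph{Global uniqueness for a semilinear elliptic inverse problem}, Comm. Pure Appl. Math. 47 (1994).

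\bibitem[JNS23]{JNS23} D. Johansson, J. Nurminen and M. Salo, \emph{Inverse problems for semilinear elliptic PDE with a general nonlinearity $a(x,u)$}, arXiv:2312.12196.

\bibitem[JNS25]{JNS25} D. Johansson, J. Nurminen and M. Salo, \emph{Inverse problems for semilinear elliptic equations with low regularity}, arXiv:2505.05278.

\bibitem[LLLS21]{LLLS21} M. Lassas, T. Liimatainen, Y.-H. Lin and M. Salo, \emph{Inverse problems for elliptic equations with power type nonlinearities}, J. Math. Pures Appl. 145 (2021).

\bibitem[LLST22]{LLST22} T. Liimatainen, Y.-H. Lin, M. Salo and T. Tyni, \emph{Inverse problems for elliptic equations with fractional power type nonlinearities}, J. Differential Equations 306 (2022).

\bibitem[Sa84]{Sa84} E. Sawyer, \emph{Unique continuation for Schr\"odinger operators in dimension three or less}, Ann. Inst. Fourier 34 (1984).

\bibitem[Su10]{Su10} Z. Sun, \emph{An inverse boundary-value problem for semilinear elliptic equations}, Electron. J. Differential Equations (2010), No. 37.

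\bibitem[SU87]{SU87} J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. 125 (1987).

\end{thebibliography}

\end{document}
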